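# A Rough Heston-Type Model in Closed Form: Exact INAR Simulation, Mittag-Leffler Transforms and a Sharp Feller Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

The Heston model has an explicit characteristic function, a noncentral chi-square variance, and a Feller condition for positivity. In the rough Heston model the transform is computed from a nonlinear fractional equation, and the variance has an atom at zero. We show that roughness does not force these losses. For every Hurst index $H\in(0,1/2)$ we construct an affine stochastic-volatility model with leverage, as a limit of nearly unstable heavy-tailed INAR($\infty$) processes. A nonlocal Cole–Hopf transformation linearizes its Riccati equation. For linear price impact the characteristic function is then explicit in terms of Mittag-Leffler functions, and at $H=1/2$ it is Heston's formula. The variance is continuous with regularity exactly $H$, has noncentral chi-square marginals with $2\delta$ degrees of freedom, and stays positive if and only if $2H\delta\ge1$. The INAR($\infty$) scheme samples it without discretization error on every uniform grid. Leverage enters through price jumps, which can be chosen to give an at-the-money skew of order $T^{H-1/2}$.

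## 1. Introduction

In the rough Heston model of El Euch and Rosenbaum (2019), the variance of an asset solves
$$
V_t=V_0+\frac1{\Gamma(H+\frac12)}\int_0^t(t-s)^{H-\frac12}\Big(\gamma(\theta-V_s)\,ds+\gamma\nu\sqrt{V_s}\,dB_s\Big).
$$
For $H=1/2$ this is the model of Heston (1993). The choice $H<1/2$ reflects the empirical findings of Gatheral, Jaisson and Rosenbaum (2018).

Three properties made the classical model a standard. Its characteristic function is explicit. Its variance has a noncentral chi-square law and can be sampled without bias. Under the Feller condition the variance never vanishes. For $H<1/2$ the characteristic function is obtained by solving a fractional Riccati equation numerically (Callegaro, Grasselli and Pagès, 2021). The variance has an atom at zero, so no Feller condition exists (Friesen, Gerhold and Wiedermann, 2026; see also Bourdon and Jeannin, 2026). Other tractable rough models rely on a nonlinear Volterra equation (Abi Jaber, Larsson and Pulido, 2019; Bondi, Pulido and Scotti, 2024) or on a Fredholm determinant (Abi Jaber, 2022).

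Rough Heston arises from nearly unstable heavy-tailed Hawkes processes (Jaisson and Rosenbaum, 2016). Wang, Cui and Zhu (2025) derive it from bivariate INAR($\infty$) processes and use that approximation for pricing. Their discrete transform solves a nonlinear recursion, and they bound its error on bounded frequency windows by a multiple of $\tau^{-(1/2-H)}$, where $1/\tau$ is the time step. We ask whether the loss of tractability is caused by roughness itself, or only by this microstructure.

It is caused by the microstructure. In the models above, an order raises future activity by a deterministic, slowly decaying amount. We let it raise activity by a *constant* amount for a *random heavy-tailed duration*, like a metaorder under execution (Lillo, Mike and Farmer, 2005), and we let it move the price when it is launched. The mean kernel is still heavy-tailed and the limit is still rough, but the transform equation becomes linear.

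The variance process obtained in this way has known relatives. Populations with this mechanism are local times of spectrally positive Lévy processes (Lambert, 2010; Lambert and Simatos, 2015). The closest work is Xu (2024), who proves that stable local times are the unique weak solution of our equation (2.2) with $\delta=\eta=0$, and suggests volatility as an application. Horst, Xu and Zhang (2024) add noise of this type to the rough Heston variance. Both papers express the Laplace functional through a nonlinear Volterra equation. In fluctuation theory, occupation times and local times are described by linear equations for generalized scale functions (Li and Palmowski, 2018; Li and Zhou, 2020; Contreras and Rivero, 2023), and by permanental processes (Eisenbaum and Kaspi, 2009). Our linearization is inspired by these identities, and the variance-only formula (4.1) is a version of them. We prove what we need directly.

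The paper makes four contributions.

1. *A closed-form rough model with leverage.* We couple a price to the variance so that the linear structure survives. This gives the conditional transform of the log-price, its moment-explosion times, and Mittag-Leffler formulas (Theorem 3.1 and Corollary 3.2). We know of no earlier rough stochastic-volatility model with leverage and a transform of this kind.

2. *An exact INAR($\infty$) scheme.* We give an INAR($\infty$) model whose variance has exactly the law of the limit at the grid dates, for every step size. The joint price–variance process converges (Theorem 2.4).

3. *A sharp Feller condition.* The variance is strictly positive if and only if $2H\delta\ge1$ (Theorem 4.2).

4. *A power-law skew.* A suitable impact function gives a short-maturity skew of order $T^{H-1/2}$ (Proposition 4.3).

The model is a different extension of Heston's from that of El Euch and Rosenbaum, and we do not solve their fractional Riccati equation. Our price has jumps, and both leverage and skew come from them.

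## 2. From INAR($\infty$) Processes to an Exactly Solvable Rough Model

### 2.1 Parameterization and the limiting dynamics

We write $*$ for convolution on $\mathbb R_+$, a hat for the Laplace transform, and
$$
\nabla_yG(t):=G(t)-G(t-y),\qquad \chi(x):=e^x-1-x,\qquad E_{a,b}(x):=\sum_{n\ge0}\frac{x^n}{\Gamma(an+b)}.
$$

**Definition 2.1 (Model parameterization).** Fix $H\in(0,1/2)$, and set $\alpha:=2H$ and $a:=1+\alpha$. Let $c,\delta>0$ and $\gamma,\eta,v,\sigma\ge0$.

- *Durations.* On $(0,\infty)$ let
$$
\Pi(dy):=\frac{c}{\Gamma(-a)}e^{-\eta y}y^{-1-a}dy,\qquad \bar\Pi(y):=\Pi((y,\infty)),\qquad \ell(t):=\int_t^\infty\bar\Pi(y)\,dy .
$$
- *Kernel.* The scale function $W$ is continuous, vanishes on $(-\infty,0]$, and satisfies $\widehat W=1/\psi$, where
$$
\psi(\lambda):=\gamma\lambda+\int\chi(-\lambda y)\,\Pi(dy)=\gamma\lambda+c\big[(\lambda+\eta)^a-\eta^a-a\eta^\alpha\lambda\big].\tag{2.1}
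$$
We put $m(t):=1-\gamma W(t)$.
- *Price impact.* The function $\kappa\ge0$ is continuous on $(0,\infty)$. It is $O(y)$ at infinity and $O(y^\beta)$ at zero, for some $\beta>a/2$. The main example is $\kappa(y)=\rho y$.

For $\eta=0$ one has $W(t)=c^{-1}t^\alpha E_{\alpha,a}(-\gamma t^\alpha/c)$.

**Definition 2.2 (Solutions).** A solution, relative to a filtration $(\mathcal G_t)$ satisfying the usual conditions, consists of:

- a continuous adapted process $V\ge0$ with locally bounded mean;
- a $\mathcal G_0$-measurable point measure $\mathcal R_0$ on $(0,\infty)$ with $\mathbb E\int(y\wedge1)\,\mathcal R_0(dy)<\infty$;
- an integer-valued random measure $N$ on $(0,\infty)^2$ with compensator $V_r\,dr\,\Pi(dy)$.

With $\widetilde N$ the compensated measure, we require, $dt\otimes d\mathbb P$-almost everywhere,
$$
V_t=\delta W(t)+\int\nabla_yW(t)\,\mathcal R_0(dy)+\int_0^t\!\!\int\nabla_yW(t-r)\,\widetilde N(dr,dy).\tag{2.2}
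$$

Unless stated otherwise, $\mathcal R_0$ is Poisson with intensity $v\bar\Pi(y)\,dy$. This will give $V_0=v$.

A point $(r,y)$ of $N$ is an order launched at time $r$ with duration $y$. The points of $\mathcal R_0$ are orders launched at time $0$. Let $\mathcal R_t$ be the point measure of remaining durations $r+y-t$ of the orders with $r\le t<r+y$.

Let $B$ be a Brownian motion independent of $\mathcal G_\infty$, and let $(\mathcal F_t)$ be generated by $(\mathcal G_t)$ and $B$. The discounted price is $S=S_0e^P$, where
$$
P_t:=\sigma\int_0^t\sqrt{V_r}\,dB_r-\int_0^t\!\!\int\kappa(y)\,\widetilde N(dr,dy)-\omega\int_0^tV_r\,dr,\qquad \omega:=\frac{\sigma^2}2+\int\chi(-\kappa)\,d\Pi .\tag{2.3}
$$
Thus $S$ is a positive local martingale. A launch lowers the log-price by $\kappa(y)$ and raises the forward variance at horizon $u$ by $\nabla_yW(u)$. This is the leverage effect. As in Carr and Wu (2004), the activity of returns is proportional to $V$.

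### 2.2 A discrete-time microstructural scheme

Fix an integer $\tau\ge1$. Put $h:=1/\tau$, $w_n:=W(nh)-W((n-1)h)$ and $w:=w_1$. Define $(\varphi_j)_{j\ge1}$ by
$$
\sum_{n\ge0}w_{n+1}s^n=\frac{w}{1-\sum_{j\ge1}\varphi_js^j}.\tag{2.4}
$$
By Lemma A.1, $\varphi$ is nonnegative and nonincreasing, with sum $1-\gamma w$. Let $\Pi^\tau$ give mass $(\varphi_j-\varphi_{j+1})/(hw)$ to the point $jh$, for $j\ge1$.

**Definition 2.3 (The scheme).** An order launched at step $k$ with duration $jh$ is active at steps $k+1,\dots,k+j$. At step $0$, set $V^\tau_0=v$ and $P^\tau_0=0$. For each $j$, launch an independent Poisson number of orders of duration $jh$, with mean $v\varphi_j/w$. At step $n\ge1$, let $A_n$ be the number of active orders, and proceed as follows.

1. Draw $V_n^\tau$ from the gamma law with shape $\delta+A_n$ and scale $w$.
2. Launch orders whose durations $(y_i)$ form a Poisson measure with intensity $hV_n^\tau\,\Pi^\tau$.
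3. With an independent standard normal variable $\xi_n$, set
$$
P^\tau_n-P^\tau_{n-1}=\sigma\sqrt{hV_n^\tau}\,\xi_n-\sum_i\kappa(y_i)+hV_n^\tau\Big(\int(1-e^{-\kappa})\,d\Pi^\tau-\frac{\sigma^2}2\Big).
$$

The process $e^{P^\tau}$ is a martingale. Given the past, the number of launches is negative binomial with mean $\varphi_1(\delta+A_n)$. Each order produces on average $\varphi_j$ launches at lag $j$. The launch counts therefore form an INAR($\infty$) process, with thinnings that are dependent across lags. Its kernel has mass $1-O(\tau^{-\alpha})$, so it is nearly unstable.

The expected number of orders on a fixed horizon is $O(\tau^{1+2H})$. At $H=1/2$ only $\varphi_1$ is nonzero, and steps 1 and 2 give the autoregressive gamma process of Gouriéroux and Jasiak (2006).

### 2.3 Exactness and the rough limit

**Theorem 2.4 (Well-posedness, exact sampling and convergence).**

(i) A solution exists, and the law of $(\mathcal R_0,V,N)$ is unique.

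(ii) For every $\tau$, the sequences $(V_n^\tau)_{n\ge0}$ and $(V_{n/\tau})_{n\ge0}$ have the same law.

(iii) As $\tau\to\infty$, $(V^\tau_{\lfloor t\tau\rfloor},P^\tau_{\lfloor t\tau\rfloor})_{t\ge0}$ converges in law to $(V,P)$ in the Skorokhod $J_1$ topology.

*Proof.* Appendix A.5. $\square$

Part (iii) gives convergence of prices for bounded path-dependent payoffs that are almost surely continuous. Calls follow by put–call parity, since $S$ is a martingale by Theorem 3.1.

## 3. Closed-Form Transform and Call Prices

### 3.1 The linearized Riccati equation

For $\operatorname{Re}z\ge0$, define the joint exponent of duration and impact by
$$
\Psi(\lambda,z):=\gamma\lambda+\frac{\sigma^2}2(z^2-z)+\int\Big(e^{-\lambda y-z\kappa(y)}-1+\lambda y+z\big(1-e^{-\kappa(y)}\big)\Big)\Pi(dy).\tag{3.1}
$$
Let $Z_z$ be the $C^1$ function that equals $1$ on $(-\infty,0]$ and satisfies
$$
\int_0^\infty e^{-\lambda t}Z_z'(t)\,dt=-\frac{\Psi(0,z)}{\Psi(\lambda,z)}\qquad\text{for all large }\lambda.\tag{3.2}
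$$
Appendix B.1 shows that it exists. Its logarithmic derivative plays the role of the Riccati solution.

**Theorem 3.1 (The transform).** Let $0\le\operatorname{Re}z\le1$. Then $|Z_z|\ge1$, and for $0\le t\le T$,
$$
\mathbb E\big[e^{z(P_T-P_t)}\,\big|\,\mathcal F_t\big]=Z_z(T-t)^{-\delta}\prod_{y\in\mathcal R_t}\frac{Z_z(T-t-y)}{Z_z(T-t)}.\tag{3.3}
$$
The power is defined by the continuous logarithm of $Z_z(\cdot)$ that vanishes at $0$. In particular $S$ is a martingale, and
$$
\boxed{\ \Phi(z,T):=\mathbb E\,e^{zP_T}=Z_z(T)^{-\delta}\exp\Big(-v\,\frac{(\ell*Z_z')(T)}{Z_z(T)}\Big).\ }\tag{3.4}
$$
For real $p>1$, the moment $\mathbb E S_T^p$ is finite if and only if $Z_p>0$ on $[0,T]$.

*Proof.* Appendix B.5. $\square$

Call prices follow from the formula of Lewis (2001), with no further assumption on the transform strip. For $k=\log(K/S_0)$,
$$
\mathbb E(S_T-K)^+=S_0-\frac{\sqrt{S_0K}}\pi\int_0^\infty\operatorname{Re}\big[e^{-\mathrm iuk}\,\Phi(\tfrac12+\mathrm iu,T)\big]\frac{du}{u^2+\frac14}.
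$$

### 3.2 Mittag-Leffler formulas

**Corollary 3.2 (Linear impact).** Let $\kappa(y)=\rho y$ with $\rho\ge0$. Put
$$
q:=z\psi(\rho)+\tfrac12\sigma^2z(1-z),\qquad b_1:=a\eta^\alpha-\gamma/c,\qquad b_0:=\eta^a-b_1\eta+q/c .
$$
Then
$$
Z_z'(t)=\frac{q-\psi(\rho z)}c\,e^{-(\eta+\rho z)t}\sum_{j,k\ge0}\binom{j+k}j\frac{b_0^jb_1^k\,t^{aj+\alpha k+\alpha}}{\Gamma(aj+\alpha k+a)}.\tag{3.5}
$$
If $\gamma=ac\eta^\alpha$, this reduces to
$$
Z_z(t)=1+\frac{q-\psi(\rho z)}c\int_0^te^{-(\eta+\rho z)s}s^{2H}E_{a,a}\big((\eta^a+q/c)s^a\big)\,ds.\tag{3.6}
$$

*Proof.* By (3.1), $\Psi(\lambda,z)=\psi(\lambda+\rho z)-q=c(\mu^a-b_1\mu-b_0)$, where $\mu=\lambda+\eta+\rho z$. For large $\lambda$,
$$
(\mu^a-b_1\mu-b_0)^{-1}=\sum_{j,k\ge0}\binom{j+k}jb_0^jb_1^k\,\mu^{-(aj+\alpha k+a)}.
$$
Absolute convergence allows termwise inversion in (3.2). $\square$

For example, if $\gamma=\eta=\rho=0$ and $x=qT^a/c$, then
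$$
\Phi(z,T)=E_{a,1}(x)^{-\delta}\exp\Big(-vqT\,\frac{E_{a,2}(x)}{E_{a,1}(x)}\Big).
$$

**Remark 3.3 (The classical case).** At $H=1/2$ the function $\ell$ degenerates to $c$ times a unit mass at zero, so $\ell*Z_z'=cZ_z'$. Formula (3.6) becomes
$$
Z_z(t)=e^{-(\eta+\rho z)t}\Big(\cosh(\Delta t)+\frac{\eta+\rho z}{\Delta}\sinh(\Delta t)\Big),\qquad \Delta^2=\eta^2+q/c .
$$
Then (3.4) is Heston's formula for $c\,dV=(\delta-\gamma V)\,dt+\sqrt{2cV}\,dB'$ and $dS/S=\sqrt V(\sigma\,dB-\rho\sqrt{2c}\,dB')$, with $B'$ independent of $B$.

## 4. Variance Laws, Boundary Behavior and the ATM Skew

### 4.1 Finite-dimensional laws and roughness

**Theorem 4.1.** Let $0\le t_1<\dots<t_n$ and $\lambda_i\ge0$. Define $D$ by the backward recursion $D(t)=1+\sum_i\lambda_iW(t_i-t)D(t_i)$. Then
$$
\mathbb E\,e^{-\sum_i\lambda_iV_{t_i}}=D(0)^{-\delta}\exp\Big(-\frac v{D(0)}\sum_i\lambda_im(t_i)D(t_i)\Big).\tag{4.1}
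$$
Moreover, the following hold.

(i) For $t>0$, $2V_t/W(t)$ is noncentral chi-square, with $2\delta$ degrees of freedom and noncentrality $2vm(t)/W(t)$.

(ii) Almost surely, $V$ is locally Hölder of every order below $H$, and on no interval is it Hölder of an order above $H$.

(iii) Suppose that $\gamma>0$ and that $v$ is drawn from the gamma law with shape $\delta$ and scale $1/\gamma$. Then $V$ is stationary with autocorrelation function $m$.

*Proof.* Appendix C.1. $\square$

For $\eta=0$ the autocorrelation is $E_{\alpha,1}(-\gamma t^\alpha/c)$, which decays like $t^{-2H}$. The variance is then both rough and of long memory.

### 4.2 The Feller condition

**Theorem 4.2 (Sharp Feller condition).** If $2H\delta\ge1$, then almost surely $V_t>0$ for all $t>0$. If $2H\delta<1$, then $V$ has a zero with positive probability in every nondegenerate interval.

*Proof.* Appendix C.2. $\square$

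At $H=1/2$ this is Feller's condition $\delta\ge1$. The criterion can be written $\int_0^1W(t)^{-\delta}dt=\infty$. For $\delta=1$ the same integral appears in the test of Bertoin (1991) for increase times of Lévy processes.

### 4.3 The short-maturity skew

Let $\sigma_{\rm BS}(k,T)$ be the implied volatility at log-moneyness $k$.

**Proposition 4.3.** Let $v,\sigma,\rho>0$, and let $\kappa(y)=\rho y^\beta$ for $y\le1$. Assume that $a/2<\beta<a$ and $2\beta^2-3\beta+a>0$. Then, for some $C_*>0$,
$$
\partial_k\sigma_{\rm BS}(0,T)\sim-C_*T^{(1-a/\beta)/2},\qquad T\downarrow0 .
$$

*Proof.* Appendix C.3. $\square$

The assumptions hold for $\beta=1$, which gives the order $T^{-H}$. They also hold for $\beta=(1+2H)/(2-2H)$, which gives $T^{H-1/2}$. In the latter case $Z_z$ is given by (3.2) rather than by (3.5). The exponent comes from the small jumps, by the mechanism that Figueroa-López and Ólafsson (2016) identified for Lévy jumps.

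## 5. Conclusion

For every $H\in(0,1/2)$, rough volatility is compatible with an explicit transform, leverage, chi-square marginals, exact sampling of the variance and strict positivity. All of these follow from replacing the deterministic decay of an order's influence by a random duration.

The scheme is exact for the variance but only convergent for the price. We do not know whether a comparable formula exists for a continuous price with rough leverage. We have not calibrated the model to market data.

## Appendix A. Proofs for the Scaling Limit

Constants may depend on the parameters and on a fixed horizon, but not on $\tau$. We write $L:=\gamma+\ell$, so that $\widehat L(\lambda)=\psi(\lambda)/\lambda^2$.

### A.1 The scale function and the balance equation

We have $\psi(\lambda)/\lambda=\gamma+\int_0^\infty(1-e^{-\lambda y})\bar\Pi(y)\,dy$, and $\bar\Pi$ is completely monotone. So $\psi(\lambda)/\lambda$ is an unbounded complete Bernstein function. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function (Schilling, Song and Vondraček, 2012, Theorem 7.3). Hence $W'$ exists and is completely monotone, and $W$ is concave on $\mathbb R_+$. Laplace transforms and Karamata's theorem give
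$$
L*W'=1,\qquad m=\ell*W'\ge0,\qquad W(\infty)=1/\gamma,\qquad W(t)\sim\frac{t^\alpha}{c\,\Gamma(a)}\quad(t\downarrow0).
$$

Concavity gives $\nabla_yW(r)\le C\min(r^\alpha,yr^{\alpha-1})$. Therefore $\int(\nabla_yW(r))^2\,\Pi(dy)\le Cr^{\alpha-1}$. The stochastic integral in (2.2) is thus locally bounded in $L^2$, and the stochastic Fubini theorem applies to its convolutions with integrable functions.

Convolving with $L$ shows that (2.2) implies, for each $t$, almost surely,
$$
(L*V)(t)=\delta t+\int(y\wedge t)\,\mathcal R_0(dy)+\int_0^t\!\!\int\big(y\wedge(t-r)\big)\,\widetilde N(dr,dy).\tag{A.1}
$$
Conversely, (A.1) says that the difference of the two sides of (2.2) is annihilated by $L*$. A further convolution with $W'$ shows that the difference vanishes almost everywhere. So (A.1) and (2.2) are equivalent.

### A.2 The discrete weights

Put $\ell_k:=w^{-1}\sum_{j\ge k}\varphi_j$ and $L^\tau(t):=\gamma+\ell_{\lceil t\tau\rceil}$.

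**Lemma A.1.** The sequence $\varphi$ is nonnegative and nonincreasing, with sum $1-\gamma w$, and
$$
\sum_{k=1}^n(\gamma+\ell_k)\,w_{n-k+1}=1,\qquad n\ge1.\tag{A.2}
$$
Moreover, $L^\tau\le1/W$ and $L^\tau\to L$ pointwise on $(0,\infty)$. For $p>a$ and $\epsilon\le1$,
$$
\int_{(0,\epsilon]}y^p\,\Pi^\tau(dy)\le C\epsilon^{p-a}.
$$
Finally, $\int g\,d\Pi^\tau\to\int g\,d\Pi$ for every continuous $g$ that is $O(y^p)$ at zero and $O(y)$ at infinity.

*Proof.* The first assertion goes back to Kaluza (1928). Since $W'$ is completely monotone, $w_{n+1}/w=\int x^n\mu(dx)$ for a probability measure $\mu$ on $[0,1]$. Let $G(\zeta):=\int(\zeta-x)^{-1}\mu(dx)$. By (2.4),
$$
\zeta-1/G(\zeta)=\sum_{j\ge1}\varphi_j\zeta^{1-j}.
$$
This function is analytic off $[0,1]$, real on the rest of the real axis, and bounded at infinity. By Cauchy–Schwarz its imaginary part is nonpositive in the upper half-plane. Nevanlinna's representation gives $\varphi_{j+2}=\int x^j\nu(dx)$ for a positive measure $\nu$ on $[0,1]$. Also $\varphi_2=\int x^2d\mu-\varphi_1^2\le\int x\,d\mu=\varphi_1$. Letting $s\uparrow1$ in (2.4) gives the sum.

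It follows that $\gamma+\ell_k=w^{-1}(1-\sum_{j<k}\varphi_j)$. Generating functions then give (A.2). Since $\ell_k$ decreases, (A.2) implies $(\gamma+\ell_n)W(nh)\le1$, and so $L^\tau\le1/W$. It also gives
$$
\widehat{L^\tau}(\lambda)=\Big(\lambda\sum_{n\ge0}w_{n+1}e^{-\lambda nh}\Big)^{-1}\longrightarrow\frac{\psi(\lambda)}{\lambda^2}.
$$
The functions $L^\tau$ are monotone and $L$ is continuous, so $L^\tau\to L$ pointwise.

The convex function $\ell^\tau(t):=\int(y-t)^+\Pi^\tau(dy)$ equals $\ell_k$ at $t=(k-1)h$. Hence $\ell^\tau\le1/W$ and $\ell^\tau\to\ell$. Taking second derivatives, $\Pi^\tau\to\Pi$ vaguely on $(0,\infty)$. The remaining claims follow from
$$
\Pi^\tau([y,\infty))\le\frac{2\ell^\tau(y/2)}y\le Cy^{-a}\quad(y\le1),\qquad \int_{y>2R}y\,\Pi^\tau(dy)\le2\ell^\tau(R).\qquad\square
$$

### A.3 The exact discrete transform

**Lemma A.2.** Formula (4.1) holds for $V^\tau$ at grid dates.

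*Proof.* Let $\lambda_n\ge0$ be the coefficient of $V_n^\tau$, with $\lambda_n=0$ for $n>M$. Put $D_n:=D(nh)$ and
$$
d_n:=D_{n-1}-D_n=\sum_{k\ge n}w_{k-n+1}\lambda_kD_k .
$$
By (2.4),
$$
d_n=w\lambda_nD_n+\sum_{j\ge1}\varphi_jd_{n+j}.\tag{A.3}
$$
We claim that
$$
\mathbb E\Big[e^{-\sum_{k>n}\lambda_kV_k^\tau}\,\Big|\,\text{steps }0,\dots,n\Big]=D_n^{-\delta}\prod_i\frac{D_{e_i}}{D_n},
$$
where the product runs over the orders launched so far whose last active step $e_i$ exceeds $n$.

This is trivial for $n=M$. Assume it for $n$, and average over the orders launched at step $n$. They contribute
$$
\exp\Big(-\frac{V_n^\tau}{wD_n}\sum_j(\varphi_j-\varphi_{j+1})(D_n-D_{n+j})\Big)=\exp\Big(-\frac{V_n^\tau}{wD_n}\sum_j\varphi_jd_{n+j}\Big).
$$
Multiplying by $e^{-\lambda_nV_n^\tau}$ and using (A.3) gives $\exp(-V_n^\tau d_n/(wD_n))$. Its average under the gamma law is $(D_n/D_{n-1})^{\delta+A_n}$. This proves the claim for $n-1$.

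At $n=0$, averaging over the initial orders gives $D_0^{-\delta}\exp(-vD_0^{-1}\sum_k\ell_kd_k)$. By (A.2), $\sum_k\ell_kd_k=\sum_{n\ge1}\lambda_nm(nh)D_n$. A term at date $0$ only adds the factor $e^{-\lambda_0v}$. $\square$

### A.4 Two-point estimates

**Lemma A.3.** Suppose that (4.1) holds for the dates $0\le s<t\le T$, and put $\bar w:=W(t-s)$. There are $\epsilon_T,C_T>0$, not depending on $s$ and $t$, such that
$$
\mathbb E\exp\big(\epsilon_T|V_t-V_s|/\sqrt{\bar w}\big)\le C_T.\tag{A.4}
$$
For every $\epsilon\in(0,1)$,
$$
\mathbb E\exp\Big(\frac\epsilon{\bar w}\Big(V_t-\frac{V_s}{1-\epsilon}\Big)\Big)\le(1-\epsilon)^{-\delta}.\tag{A.5}
$$

*Proof.* For two dates, (4.1) reads $\mathbb Ee^{-\lambda V_s-\mu V_t}=D^{-\delta}e^{-vQ/D}$, with
$$
D=1+\lambda W(s)(1+\mu\bar w)+\mu W(t),\qquad Q=\lambda m(s)(1+\mu\bar w)+\mu m(t).\tag{A.6}
$$
The Laplace transform of a positive measure is singular at any finite real endpoint of its interval of convergence (Widder, 1941). So $V_s$ and $V_t$ have exponential moments, and the formula holds near the origin. It then extends along each real ray for as long as $D>0$. If $\lambda\mu\le0$, then $D$ is concave along the ray, so it is enough that $D>0$ at $(\lambda,\mu)$.

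Put $\Delta:=W(t)-W(s)\in[0,\bar w]$. For $\lambda=-\mu=x/\sqrt{\bar w}$,
$$
D=1-x\Delta/\sqrt{\bar w}-x^2W(s),\qquad Q=x\gamma\Delta/\sqrt{\bar w}-x^2m(s).\tag{A.7}
$$
Small values of $x$ of both signs give (A.4). For $\mu=-\epsilon/\bar w$ and $\lambda=-\mu/(1-\epsilon)$, we find $D=1-\epsilon\Delta/\bar w\ge1-\epsilon$ and $Q=\epsilon\gamma\Delta/\bar w\ge0$. This gives (A.5). $\square$

### A.5 Proof of Theorem 2.4

*Step 1: tightness.* By Lemmas A.2 and A.3, the $p$-th moment of an increment of $V^\tau$ between grid dates $s,t\le T$ is at most $C_p|t-s|^{Hp}$. The same holds for the linear interpolation at all dates. By Kolmogorov's criterion the processes $V^\tau$ are $C$-tight, and their suprema on $[0,T]$ are bounded in every $L^p$.

Let $N^\tau$ be the point measure of the pairs (launch time, duration) from steps $n\ge1$. Let $\mathcal R_0^\tau$ be the point measure of initial durations. For bounded intervals $I$,
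$$
\mathbb E\,N^\tau\big(I\times(\epsilon,\infty)\big)\le C_\epsilon(|I|+h).
$$
So $N^\tau$ is tight for the vague topology on $[0,\infty)\times(0,\infty]$. By Lemma A.1, no mass escapes to $y=\infty$. The measure $\mathcal R_0^\tau$ is Poisson with mass $v\ell_k$ on $[kh,\infty)$. It converges to the required Poisson measure, and
$$
\mathbb E\int_{(0,\epsilon]}y\,\mathcal R_0^\tau(dy)\le v\int_0^\epsilon\frac{dt}{W(t)}\le C\epsilon^{1-\alpha}.\tag{A.8}
$$
Take a convergent subsequence with limit $(\mathcal R_0,V,N)$. By Skorokhod's representation we may assume almost sure convergence.

*Step 2: the compensator.* The first-moment bound shows that $N$ has no point at a given deterministic time. Count the pairs of orders with durations above $\epsilon$ that are launched in $[0,T]$, within $\epsilon'$ of each other, at steps where $V^\tau\le K$. By successive conditioning, the mean of this count is at most $C_{\epsilon,K}(\epsilon'+h)$. Hence $N$ has at most one point at each time.

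For $g\in C_c(0,\infty)$, the process
$$
\int_0^{nh}\!\!\int g\,dN^\tau-h\sum_{k=1}^nV_k^\tau\int g\,d\Pi^\tau
$$
is a martingale, bounded in $L^2$ on compact intervals. Test its increments against bounded continuous functionals of the past and pass to the limit. This shows that $N$ has compensator $V_r\,dr\,\Pi(dy)$ in the augmented natural filtration of $(\mathcal R_0,V,N)$.

*Step 3: the balance equation.* The variables $\varepsilon_n:=V_n^\tau/w-\delta-A_n$ are martingale differences with variance $\mathbb EV_n^\tau/w$. Sum over $n\le M$ and put $t=Mh$. An order $(r,y)$ contributes $y\wedge(t-r)$ to $h\sum_{n\le M}A_n$. Also $\int(y\wedge jh)\,\Pi^\tau(dy)=w^{-1}\sum_{i\le j}\varphi_i$. Therefore
$$
h\sum_{k=1}^M(\gamma+\ell_{M-k+1})V_k^\tau=\delta t+\int(y\wedge t)\,d\mathcal R_0^\tau+\int_0^t\!\!\int\big(y\wedge(t-r)\big)\,d\widetilde N^\tau+h\sum_{n=1}^M\varepsilon_n ,
$$
where $\widetilde N^\tau$ is compensated by $hV_k^\tau\Pi^\tau$ at step $k$.

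The last term has variance $O(h/w)=O(h^{1-\alpha})$. The left side converges to $(L*V)(t)$ by Lemma A.1 and dominated convergence. In the two integrals, insert a continuous cutoff at $y\approx\epsilon$. The parts with large durations converge almost surely. The remaining parts are $O(\epsilon^{1-\alpha})$ in first moment and in second moment respectively, by (A.8) and Lemma A.1. These bounds are uniform in $\tau$ and hold in the limit too. Hence (A.1) holds, and a solution exists.

*Step 4: conclusion.* Appendix B.4 proves uniqueness in law for arbitrary solutions. This gives (i), and convergence of the whole sequence $(\mathcal R_0^\tau,V^\tau,N^\tau)$. The right side of (4.1) is continuous in the dates, so (4.1) holds for $V$. Comparison with Lemma A.2 gives (ii).

For (iii), put $I^\tau_t:=h\sum_{1\le k\le t\tau}V_k^\tau$. Jointly with $V^\tau$, the log-price has the law of
$$
\sigma B_{I_t^\tau}-\int_0^t\!\!\int\kappa\,d\widetilde N^\tau-\omega^\tau I_t^\tau,\qquad \omega^\tau:=\frac{\sigma^2}2+\int\chi(-\kappa)\,d\Pi^\tau .
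$$
By Lemma A.1, $\omega^\tau\to\omega$. The part of the integral with $y>\epsilon$ converges in $J_1$, because the limiting jump times are distinct. By Doob's inequality, the supremum of the remainder has second moment $O(\epsilon^{2\beta-a})$, uniformly in $\tau$. The other two terms converge locally uniformly. $\square$

## Appendix B. Technical Results for the Transform

Sections B.1–B.4 apply to any solution, with any $\mathcal R_0$ allowed by Definition 2.2. We use two kinds of test pairs $(f,\phi)$.

(a) $f(t)$ is real, bounded and measurable. The function $\phi(t,y)\le0$ is bounded and measurable, and vanishes for $y$ below some $\epsilon>0$.

(b) $f=-\Psi(0,z)$ and $\phi=-z\kappa(y)$, with $\operatorname{Re}z\ge0$.

### B.1 The linear equation

We seek a $C^1$ function $Z$, equal to $1$ on $(-\infty,0]$, such that
$$
Z=1+W*k,\qquad k(t):=f(t)Z(t)-\int\big(1-e^{\phi(t,y)}\big)\nabla_yZ(t)\,\Pi(dy).\tag{B.1}
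$$
In both cases, $|1-e^\phi|\le\bar\kappa(y)$ for a function with $\int(y\wedge1)\,\bar\kappa\,d\Pi<\infty$. So $\bar j(r):=\int_r^\infty\bar\kappa\,d\Pi$ is locally integrable, and
$$
|k|\le\|f\|_\infty+\big(\|f\|_\infty+\bar j\big)*|Z'| .
$$
The affine map $Z'\mapsto W'*k$ is therefore a contraction on continuous functions, in the norm $\sup_te^{-\Lambda t}|Z'(t)|$ with $\Lambda$ large. Thus (B.1) has a unique solution.

In case (b), the Picard iterates converge locally uniformly in $(t,z)$. Hence $Z$ and $Z'$ are jointly continuous, and holomorphic in $\operatorname{Re}z>0$. Formula (3.1) can be rewritten as
$$
\Psi(\lambda,z)=\psi(\lambda)+\Psi(0,z)+\int(1-e^{-z\kappa(y)})(1-e^{-\lambda y})\,\Pi(dy).
$$
Taking Laplace transforms in (B.1) then gives (3.2), so $Z=Z_z$.

### B.2 A nonlocal Cole–Hopf transformation

**Lemma B.1.** Let $k$ be real and bounded, and suppose that $Z=1+W*k$ is positive on $[0,T]$. Then $G:=\log Z$ satisfies $G=W*\tilde k$ on $[0,T]$, where $\tilde k$ is the bounded function
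$$
\tilde k:=\frac kZ-\int\chi(-\nabla_yG)\,\Pi(dy).
$$

*Proof.* For smooth $u$ that is constant on $(-\infty,0]$, Taylor's formula gives
$$
\mathcal Au(t):=\gamma u'(t)+\int\big(u(t-y)-u(t)+yu'(t)\big)\Pi(dy)=(L*u'')(t).
$$
Since $(L*W)(t)=t$, we have $W*\mathcal Au=u-u(0)$.

Suppose first that $k\in C_c^\infty(0,\infty)$. Then $Z$ is smooth and $\mathcal AZ=k$. Using $Z(t-y)/Z(t)=e^{-\nabla_yG(t)}$, we get
$$
\frac{\mathcal AZ}Z-\mathcal AG=\int\chi(-\nabla_yG)\,\Pi(dy).
$$
So $\mathcal AG=\tilde k$, which is the claim.

For general $k$, choose uniformly bounded $k_n\in C_c^\infty(0,\infty)$ converging to $k$ almost everywhere. As $W'$ is locally integrable, $Z_n\to Z$ in $C^1[0,T]$. Thus $|\nabla_yG_n|\le C(y\wedge1)$ for large $n$, and $\tilde k_n\to\tilde k$ boundedly almost everywhere. The identity passes to the limit. $\square$

If $Z$ solves (B.1) with real data, the lemma and elementary algebra give
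$$
G=W*\tilde k,\qquad \tilde k=f+\int\big(\chi(\phi)-\chi(\phi-\nabla_yG)\big)\,\Pi(dy).\tag{B.2}
$$
This is the nonlinear Riccati equation of the model. For $\phi=0$ it is the type of equation found by Xu (2024).

### B.3 Restarting and the exponential martingale

**Lemma B.2.** For fixed $t$, the shifted process $V_{t+\cdot}$ and the shifted measure $N$ form a solution with initial measure $\mathcal R_t$.

*Proof.* We have
$$
\mathbb E\int(y\wedge1)\,d\mathcal R_t\le\mathbb E\int(y\wedge1)\,d\mathcal R_0+C\int_0^t\ell(s)\,ds<\infty .
$$
Subtract (A.1) at time $t$ from (A.1) at time $t+u$. The left side is
$$
(L*V_{t+\cdot})(u)-\int_0^t\big(\ell(t-r)-\ell(t+u-r)\big)V_r\,dr .
$$
On the right, an order with $r\le t$ contributes $(r+y-t)^+\wedge u$. The $\Pi$-integral of this function is $\ell(t-r)-\ell(t+u-r)$. So its compensator cancels the last integral, and what remains is (A.1) for the shifted data. $\square$

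For a real test pair and $t\le T$, put
$$
\Xi_t:=\int_0^t\!\!\int\phi(T-r,y)\,\widetilde N(dr,dy)-\int_0^t\Big(f+\int\chi(\phi)\,d\Pi\Big)(T-r)\,V_r\,dr .
$$

**Proposition B.3.** Suppose that the solution of (B.1) is positive on $[0,T]$. Then
$$
M_t:=e^{\Xi_t}\,Z(T-t)^{-\delta}\prod_{y\in\mathcal R_t}\frac{Z(T-t-y)}{Z(T-t)}
$$
has a version for which $M/M_0$ is a positive local martingale. If $Z$ is nondecreasing and $e^\Xi$ is of class (D), then $M$ is a martingale with $M_T=e^{\Xi_T}$.

*Proof.* Put $\Lambda_t:=\delta G(T-t)+\int\nabla_yG(T-t)\,\mathcal R_t(dy)$, so that $M_t=e^{\Xi_t-\Lambda_t}$. Convolve the equation (2.2), restarted at $t$, with $\tilde k$. This gives
$$
\int_t^T\tilde k(T-r)V_r\,dr=\Lambda_t+\int_t^T\!\!\int\nabla_yG(T-r)\,\widetilde N(dr,dy).
$$
Subtract this from the same identity at $t=0$, and use (B.2). We obtain
$$
\log\frac{M_t}{M_0}=\int_0^t\!\!\int(\phi-\nabla_yG)\,d\widetilde N-\int_0^t\!\!\int\chi(\phi-\nabla_yG)\,\Pi(dy)\,V_r\,dr ,
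$$
with all functions evaluated at $T-r$. The right side is the logarithm of a stochastic exponential. If $Z$ is nondecreasing, then $0<M\le e^\Xi$, and the last assertion follows. $\square$

### B.4 Uniqueness in law

In case (a), take $f=f_0+\int(1-e^\phi)\,d\Pi$ with $f_0\ge0$ bounded. Then
$$
\Xi_t=\int_0^t\!\!\int\phi(T-r,y)\,N(dr,dy)-\int_0^tf_0(T-r)V_r\,dr\le0,
$$
and (B.1) has $k(t)=f_0(t)Z(t)+\int(1-e^{\phi})Z(t-y)\,\Pi(dy)$. Picard iteration in this form shows that $Z\ge1$. Hence $k\ge0$ and $Z$ is nondecreasing.

By Proposition B.3, $\mathbb E[e^{\Xi_T}\mid\mathcal G_0]=M_0$, which is a deterministic function of $\mathcal R_0$. These conditional Laplace functionals determine the law of $(V,N)$ given $\mathcal R_0$. This proves uniqueness.

We record one consequence. Take $\phi=0$, $f=\lambda n\mathbf 1_{[0,1/n]}$ and $T=t+u$ with $u>0$. As $n\to\infty$, the solutions of (B.1) converge to $1+\lambda W$, and their derivatives stay bounded on $[u/2,u]$. By dominated convergence and the continuity of $V$,
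$$
\mathbb E\big[e^{-\lambda V_{t+u}}\,\big|\,\mathcal G_t\big]=(1+\lambda W(u))^{-\delta}\prod_{y\in\mathcal R_t}\frac{1+\lambda W(u-y)}{1+\lambda W(u)}.\tag{B.3}
$$

### B.5 Proof of Theorem 3.1

*Step 1: real $z\in(0,1)$.* Use the test pair (b). Since $\Psi(0,z)=\frac12\sigma^2z^2+\int\chi(-z\kappa)\,d\Pi-z\omega$, integrating out $B$ gives
$$
\mathbb E\big[e^{z(P_T-P_t)}\,\big|\,\mathcal F_t\vee\mathcal G_\infty\big]=e^{\Xi_T-\Xi_t}.
$$
The function $\Psi(0,\cdot)$ is convex and vanishes at $0$ and $1$, so $f\ge0$. Write $\Psi(\lambda,z)=\psi_z(\lambda)-f$, where
$$
\psi_z(\lambda)=\lambda\Big(\gamma+\int y(1-e^{-z\kappa})\,d\Pi\Big)+\int\chi(-\lambda y)\,e^{-z\kappa(y)}\,\Pi(dy).
$$
Since $\psi_z(\lambda)/\lambda$ is a Bernstein function, $1/\psi_z$ is completely monotone. Hence $\widehat{Z_z'}=\sum_{n\ge1}(f/\psi_z)^n$ is the transform of a positive measure, and $Z_z$ is nondecreasing.

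Let $\mathcal E$ be the positive local martingale $e^P$ computed with $\sigma=0$. Then $e^\Xi\le\mathcal E^z$. So $e^\Xi$ is bounded in $L^{1/z}$ over stopping times, and is of class (D). Proposition B.3 gives (3.3).

*Step 2: the strip.* Since $\mathbb Ee^{P_T}\le1$, the function $\Phi(\cdot,T)$ is holomorphic in the open strip, and continuous and bounded by $1$ on its closure. Apply Step 1 to the model with $\delta=1$ and $v=0$. It gives $\Phi(z,T)Z_z(T)=1$ on $(0,1)$, and hence on the closed strip. Thus $|Z_z(T)|\ge1$ for every $T$.

Return to general parameters. Each factor of the product in (3.3) is $1+O(y\wedge1)$, locally uniformly in $z$. So the right side of (3.3) is holomorphic in the open strip and continuous on its closure. The same holds for the left side, computed from a regular conditional law. The two sides agree almost surely at all rational $z\in(0,1)$, and hence on the closed strip.

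As $Z_1\equiv1$, the process $S$ is a martingale. Formula (3.4) follows from the exponential formula for the Poisson measure $\mathcal R_0$ and the identity $\int\nabla_yZ_z(T)\,\bar\Pi(y)\,dy=(\ell*Z_z')(T)$.

*Step 3: moments.* If $Z_p>0$ on $[0,T]$, then $M$ is a supermartingale. So $\mathbb Ee^{pP_T}\le\mathbb EM_0<\infty$.

Otherwise, let $z_0\in(1,p]$ be the smallest $z$ for which $Z_z$ has a zero in $[0,T]$, and let $t_0$ be such a zero. For $1<z<z_0$ and every $\delta>0$, the moment $\Phi(z,t_0)$ is finite. By real analyticity it is given by (3.4). It is at least $1$ by Jensen's inequality. Letting $\delta\downarrow0$ shows that the exponential factor in (3.4), which does not depend on $\delta$, is at least $1$. Therefore
$$
\Phi(z,t_0)\ge Z_z(t_0)^{-\delta}\longrightarrow\infty\qquad\text{as }z\uparrow z_0 .
$$
Thus $\mathbb ES_{t_0}^p=\infty$. Since $S$ is a martingale, $\mathbb ES_T^p=\infty$. $\square$

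## Appendix C. Proofs for the Variance Laws and the Skew

### C.1 Proof of Theorem 4.1

Formula (4.1) was proved in Appendix A.5. With one date it gives (i).

Hölder continuity follows from (A.4) and Kolmogorov's criterion. Fix $s>0$ and let $t\downarrow s$ in (A.7). For small $x$, the moment generating function of $(V_t-V_s)/\sqrt{W(t-s)}$ tends to $\mathbb Ee^{x^2V_s}$. So this ratio converges in law to $\sqrt{2V_s}\,\xi$, with $\xi$ an independent standard normal variable. The limit has no atom at zero. Hence, almost surely, $V$ is not Hölder of any order above $H$ at any positive rational time. This proves (ii).

For (iii), average (4.1) over $v$ and use $m=1-\gamma W$. The result is
$$
\Big(1+\gamma^{-1}\sum_i\lambda_iD(t_i)\Big)^{-\delta},
$$
which is invariant under a common shift of the dates. For two dates, differentiation gives the covariance $\delta\gamma^{-2}m(t_2-t_1)$. $\square$

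### C.2 Proof of Theorem 4.2

Assume in Steps 1–3 that $\alpha\delta\ge1$.

*Step 1: behavior near a zero.* Choose $\epsilon$ with $(1-\epsilon)^{-1}=2^{H/2}$. By (A.5) and Borel–Cantelli, almost surely, for all large $k$,
$$
V_t\le2^{H/2}V_s+Ck2^{-\alpha k}
$$
for all consecutive points $s<t$ of $2^{-k}\mathbb N$ in a given bounded interval.

Suppose that $V_{t_*}=0$, and put $t_k:=2^{-k}\lceil2^kt_*\rceil$. Either $t_{k+1}=t_k$, or $t_{k+1}<t_k$ are consecutive at level $k+1$. Iterating the inequality gives
$$
V_{t_k}\le2^{JH/2}V_{t_{k+J}}+C\sum_{j<J}2^{jH/2}(k+j+1)2^{-\alpha(k+j)} .
$$
The first term tends to zero as $J\to\infty$, because $V$ is Hölder of order $3H/4$. Hence
$$
V_{t_k}\le k^22^{-\alpha k}\qquad\text{for all large }k.\tag{C.1}
$$

*Step 2: no zero while an order is active.* Fix rationals $0\le q_0<q_1<q_2$. Let $E\in\mathcal G_{q_0}$ be the event that some order launched by time $q_0$ lasts beyond $q_2$. For $t\in[q_1,q_2]$, formula (B.3) gives, on $E$,
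$$
\mathbb E[e^{-\lambda V_t}\mid\mathcal G_{q_0}]\le\big(1+\lambda W(q_1-q_0)\big)^{-\delta-1}.
$$
So $\mathbb P(E,\,V_t\le x)\le Cx^{\delta+1}$. The probability that $E$ occurs and that $V\le k^22^{-\alpha k}$ at some level-$k$ point of $[q_1,q_2]$ is at most
$$
C2^k\big(k^22^{-\alpha k}\big)^{\delta+1}.
$$
This tends to zero, since $\alpha(\delta+1)>1$. By (C.1), almost surely $V$ has no zero in the open lifetime $(r,r+y)$ of any order.

*Step 3: the first zero.* Fix $0<t_0<T$, and let $\varsigma$ be the first zero of $V$ in $[t_0,\infty)$. It is a predictable time, so almost surely no order is launched at $\varsigma$. By Step 2, $\mathcal R_\varsigma=0$ on $\{\varsigma\le T\}$.

Put $\varsigma_n:=2^{-n}(\lfloor2^n\varsigma\rfloor+1)$. Only orders launched in $(\varsigma,\varsigma_n]$ contribute to $\mathcal R_{\varsigma_n}$. Hence
$$
\mathbb E\Big[\mathbf 1_{\{\varsigma\le T\}}\int(y\wedge1)\,\mathcal R_{\varsigma_n}(dy)\Big]\le\mathbb E\Big[\sup_{t\le T+1}V_t\Big]\int_0^{2^{-n}}\ell(s)\,ds\longrightarrow0 .
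$$
Formula (B.3) applies at the discrete stopping time $\varsigma_n$. For fixed $u$ and $\lambda$, its product is at least $1-C\int(y\wedge1)\,d\mathcal R_{\varsigma_n}$. Letting $n\to\infty$ gives
$$
\mathbb P(\varsigma\le T)\int_0^1(1+\lambda W(u))^{-\delta}du\le\int_{t_0}^{T+2}\mathbb Ee^{-\lambda V_t}\,dt\le(T+2)\big(\lambda W(t_0)\big)^{-\delta}.
$$
Multiply by $\lambda^\delta$ and let $\lambda\to\infty$. Since $\int_0^1W^{-\delta}=\infty$, we conclude that $\mathbb P(\varsigma\le T)=0$.

*Step 4: the converse.* Let $\alpha\delta<1$, and let $I\subset(0,\infty)$ be a nondegenerate compact interval. Put $J_\lambda:=\lambda^\delta\int_Ie^{-\lambda V_t}dt$. By (A.6),
$$
\mathbb EJ_\lambda\to\int_IW^{-\delta}e^{-vm/W}dt>0,\qquad \mathbb EJ_\lambda^2\le2\iint_{s<t,\ s,t\in I}\big(W(s)W(t-s)\big)^{-\delta}ds\,dt<\infty .
$$
If $V$ had almost surely no zero in $I$, then $J_\lambda\to0$ almost surely. By the second-moment bound, $J_\lambda\to0$ in $L^1$, which contradicts the first limit. $\square$

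### C.3 Proof of Proposition 4.3

Put $Y:=a/\beta\in(1,2)$ and $\vartheta:=T^{1-Y/2}$. Let $u=x/\sqrt T$ and $f:=-\Psi(0,\mathrm iu)$.

*Step 1: the exponent.* The substitution $y\mapsto\rho y^\beta$ shows that $\int\chi(-\mathrm iu\kappa)\,d\Pi\sim c_1(\mathrm iu)^Y$ as $u\to\infty$, with $c_1>0$. It also bounds this integral by $C(u+u^Y)$. For fixed $x$, as $T\downarrow0$, it follows that
$$
Tf\to\tfrac12\sigma^2x^2,\qquad \vartheta^{-1}T\operatorname{Im}f\to-c_2x^Y,\qquad c_2:=c_1\sin(\pi Y/2)>0 .
$$
For $T\le1$ and all $x>0$,
$$
T\operatorname{Re}f\ge\tfrac12\sigma^2x^2,\qquad |Tf|\le C(x+x^2),\qquad |T\operatorname{Im}f|\le C\vartheta(x+x^2).
$$

*Step 2: moderate frequencies.* Put $j(r):=\int_r^\infty(1-e^{-\mathrm iu\kappa})\,d\Pi$. Equation (B.1) reads $Z'=fW+(\mathcal K_0+\mathcal K_1)Z'$, where
$$
\mathcal K_0g:=(\operatorname{Re}f)\,W*g,\qquad \mathcal K_1g:=\mathrm i(\operatorname{Im}f)\,W*g-W'*j*g .
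$$
The operator $\mathcal K_0$ is real, with norm at most $C(1+x^2)T^\alpha$ on $C[0,T]$. Also
$$
W(T)\int_0^T|j|\le CT^\alpha u\int(y\wedge T)\,\kappa\,d\Pi\le CxT^{\beta-1/2}.
$$
The assumption $2\beta^2-3\beta+a>0$ says exactly that $\beta-1/2>1-Y/2$. So $\|\mathcal K_1\|\le C(1+x^2)\vartheta T^{\epsilon_0}$ for some $\epsilon_0\in(0,\alpha]$.

Let $x\le T^{-\epsilon_1}$ with $\epsilon_1:=\epsilon_0/8$, and let $T$ be small. Sum the Neumann series. Use $(\ell*W)(T)=T(1+O(T^\alpha))$ and $W(T)\int_0^T\ell\le CT$. This gives
$$
(\ell*Z')(T)=Tf\,(1+r_1),\qquad Z(T)=1+Tf\,r_2,
$$
with $|r_i|\le C(1+x^2)T^{\epsilon_0}$ and $|\operatorname{Im}r_i|\le C(1+x^2)\vartheta T^{\epsilon_0}$. Substituting in (3.4),
$$
\log\Phi(\mathrm iu,T)=-vTf+r,\qquad |r|\le C(1+x)^6T^{\epsilon_0},\qquad |\operatorname{Im}r|\le Cx(1+x)^5\vartheta T^{\epsilon_0}.
$$
Therefore $\vartheta^{-1}\operatorname{Im}\Phi(\mathrm iu,T)\to vc_2x^Ye^{-v\sigma^2x^2/2}$. On this range of $x$, the left side is dominated by $Cx(1+x)^5e^{-v\sigma^2x^2/2}$.

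*Step 3: high frequencies.* Conditioning on $(V,N)$, Jensen's inequality and Theorem 4.1(i) give
$$
|\Phi(\mathrm iu,T)|\le\max_{T/2\le t\le T}\mathbb Ee^{-\sigma^2x^2V_t/4}\le C(1+x^2T^\alpha)^{-\delta}e^{-c_3\min(x^2,T^{-\alpha})},
$$
with $c_3>0$. The integral of this bound against $dx/x$ over $x>T^{-\epsilon_1}$ is $O(T)$.

*Step 4: conclusion.* The law of $P_T$ is continuous, being a mixture of nondegenerate Gaussian laws. Fourier inversion and Steps 2 and 3 give
$$
\mathbb P(P_T>0)-\frac12=\frac1\pi\int_0^\infty\operatorname{Im}\Phi(\mathrm iu,T)\,\frac{du}u\sim c_4\vartheta,\qquad c_4>0 .
$$
The at-the-money price is at most $S_0\mathbb E|P_T|=O(\sqrt T)$. So $d:=-\tfrac12\sigma_{\rm BS}(0,T)\sqrt T=O(\sqrt T)$. Let $\mathcal N$ be the standard normal distribution function. Differentiating the Black–Scholes identity in the strike gives
$$
\partial_k\sigma_{\rm BS}(0,T)=\frac{\mathcal N(d)-\mathbb P(P_T>0)}{\sqrt T\,\mathcal N'(d)} .
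$$
Since $\sqrt T=o(\vartheta)$, this is asymptotic to $-\sqrt{2\pi}\,c_4\,T^{(1-Y)/2}$. $\square$
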